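\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\conv}{conv}

\title{Critical loci, L\^e numbers and Kushnirenko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Newton non-degenerate function germ in $n$ complex variables whose singularity need not be isolated. We compute the dimension of the critical locus of $f$ from its Newton diagram. This proves for all $n$ a conjecture of Oleksik, who settled the case $n\le 3$. We also express the generic L\^e numbers and polar multiplicities of $f$ through mixed volumes, with no hypothesis on the diagram. In contrast, for every $n\ge4$ the diagram does not determine the embedded topological type. The same example shows that constancy of the generic L\^e numbers does not imply topological triviality when the critical locus has dimension two.
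\end{abstract}

\maketitle

\section{Introduction}

Arnold's Problem 1975-1 \cite{arnold} asks for the discrete invariants of a generic singularity as functions of its Newton polyhedron. For isolated singularities the basic answers are classical. A combinatorial condition on the support decides whether a non-degenerate singularity is isolated \cite{kush77,bo}. If it is, Kushnirenko's formula \cite{kush76} gives the Milnor number, and the diagram determines the embedded topological type (see \cite{oka-book}). This article treats the three corresponding questions for non-isolated singularities. There the place of the Milnor number is taken by Massey's \emph{L\^e numbers} \cite{massey}. They depend on a choice of linear coordinates, and their values in generic coordinates are analytic invariants of the germ \cite{gg}.

Varchenko \cite{varchenko} computed the zeta function of a non-degenerate germ without assuming that the singularity is isolated, and Oka \cite{oka82} showed that the diagram determines the Milnor fibration. On our three questions the following was known.
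\begin{enumerate}
\item[(i)] Oleksik \cite{oleksik} characterized the dimension of the critical locus by a Kushnirenko-type condition on the support, and showed that it depends only on the diagram. He did this for $n\le3$ and left the general case as a conjecture.
\item[(ii)] Eyral, Oleksik and R\'o\.zycki \cite{eor} computed the L\^e numbers with respect to the coordinates in which the diagram is drawn, provided that these numbers exist. Those coordinates need not be generic. For $x_1x_2x_3$ the numbers exist for no ordering of them.
\item[(iii)] Eyral and Oka \cite{eo} proved topological triviality for non-degenerate families with constant diagram under an extra hypothesis, \emph{uniform local tameness}, on the non-compact faces.
\end{enumerate}

\subsection{Main results}
Let $f\in\C\{x_1,\dots,x_n\}$ be non-zero and of order at least two, with critical locus $\Sigma f$ and Newton polyhedron $\Gamma$.

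\subsubsection{Dimension of the critical locus}
For $I\subseteq\{1,\dots,n\}$ let $N_I(f)$ be the number of partial derivatives of $f$ which are not identically zero on the coordinate subspace $\C^I$. It depends only on the support of $f$.

\begin{thm}[Theorem \ref{dim-thm}]
If $f$ is non-degenerate, then
\[
\dim_0\Sigma f=\max_I\,\bigl(|I|-N_I(f)\bigr),
\]
and this number is an explicit function of $\Gamma$.
\end{thm}

\subsubsection{Generic L\^e numbers}
Definition \ref{AB-defn} attaches to $\Gamma$ two polynomials $A_\Gamma(t)$ and $B_\Gamma(t)$. Their coefficients are signed sums of mixed volumes of faces.

\begin{thm}[Theorem \ref{le-thm}]
If $f$ is non-degenerate, then its polar multiplicities $\gamma^k$ and generic L\^e numbers $\lambda^k$ satisfy
\[
\sum_{k=0}^{n-1}\gamma^{k+1}t^k=A_\Gamma(t),\qquad
\sum_{k=0}^{n-1}\lambda^kt^k=B_\Gamma(t)-(1+t)A_\Gamma(t)+t^n .
\]
\end{thm}

For an isolated singularity the second identity at $t=-1$ is Kushnirenko's formula. His inequality for degenerate germs also extends (Corollary \ref{lex-cor}).

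\subsubsection{Topological type}
Here the answer differs from the isolated case.

\begin{thm}[Theorem \ref{top-thm}]\label{top-intro}
For every $n\ge4$ there is a holomorphic family of reduced non-degenerate polynomials in $n$ variables in which the embedded topological type at the origin is not constant, although all members have the same Newton polyhedron, the same generic L\^e numbers, and the same plane as critical locus.
\end{thm}

Massey asked whether constancy of the L\^e numbers forces constancy of the embedded topological type. Fern\'andez de Bobadilla gave a counterexample with three-dimensional critical locus \cite{fdb05}. He later proved that the answer is positive for generic L\^e numbers when the critical locus is a curve and $n\ge5$ \cite{fdb13}. Theorem \ref{top-intro} settles the intermediate dimension two, which to our knowledge had not been decided.

\subsection{Idea of the proofs}
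We cut $\C^n$ into the tori of its coordinate subspaces. The behaviour of $f$ on such a torus depends on whether $f$ vanishes there identically.

\subsubsection{}
If it does not, the torus contains no critical points near the origin. If it does, the critical points are the common zeros of the normal derivatives of $f$. An arc on which these derivatives fail to be transversal gives a linear relation among the differentials of their initial forms. We read the coefficients of this relation as the missing coordinates of a point of $(\C^*)^n$. That point is critical for an initial form of $f$.

The passage from arcs to initial forms goes back to Bernstein \cite{bernstein}. The choice of weights on the normal variables is taken from Mondal's proof that a non-degenerate isolated singularity is partially Milnor non-degenerate \cite[Section 5]{mondal}.

\subsubsection{}
The L\^e numbers are computed on the other tori. Results of L\^e and Massey express them through Euler characteristics of two kinds of nearby fibres in generic linear sections, both lying in the complement of $V(f)$. On a toric modification these Euler characteristics are concentrated on divisors with strictly positive weights. So only compact faces enter, and no tameness is needed. This step follows the method of A'Campo \cite{acampo}, Varchenko \cite{varchenko} and Oka \cite{oka-book}.

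\subsubsection{}
The family in Theorem \ref{top-intro} is a pencil of binary cubics, with the parameters of the pencil regarded as variables. Non-degeneracy does not prevent two ramification points of the pencil from merging, and the topology detects when they do.

\subsection{Organization}
Section \ref{ex-section} gives examples and Section \ref{not-section} fixes notation. Sections \ref{dim-section}--\ref{top-section} state the results, and Sections \ref{dim-proof}--\ref{top-proof} prove them in the same order. Appendix \ref{appendix} contains a transversality lemma for generic linear forms.

\section{Examples of non-isolated critical loci}\label{ex-section}

\begin{example}
The germ $x_1(x_2^2+\dots+x_n^2)$, $n\ge3$, is non-degenerate. Its critical locus is the union of the $x_1$-axis and a quadric cone of dimension $n-2$ in $\{x_1=0\}$. So the critical locus need not be a union of coordinate subspaces. The dimension comes from $I=\{2,\dots,n\}$, for which $N_I=1$.
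\end{example}

\begin{example}
The germs $u(x+y)+v(x-y)$ and $(u+v)(x+y)$ have the same support. The first is non-degenerate with an isolated critical point. The second is degenerate and its critical locus is a plane.
\end{example}

\begin{example}\label{xyz}
The critical locus of $x_1x_2x_3$ consists of the three axes. Each coordinate plane contains two of them. Hence the intersection number defining $\lambda^1$ is improper for every ordering of $x_1,x_2,x_3$. After a generic linear change of coordinates it is proper, but the germ becomes degenerate.
\end{example}

\section{Notation and conventions}\label{not-section}

Throughout, $n\ge2$, and $f\in\C\{x_1,\dots,x_n\}$ is non-zero of order at least two. We write $[n]=\{1,\dots,n\}$ and $\partial_i=\partial/\partial x_i$. For $I\subseteq[n]$, the subspaces $\C^I$ and $\R^I$ are spanned by the basis vectors $e_i$, $i\in I$. The torus $T^I\subseteq\C^I$ is given by $x_i\ne0$ for $i\in I$, so that $T^\emptyset=\{0\}$. We put $h^I=h|_{\C^I}$.

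\begin{defn}
The \emph{Newton polyhedron} of $f$ is $\Gamma=\conv(\supp f)+\R_{\ge0}^n$. The union of its compact faces is the \emph{Newton diagram}, and each of the two determines the other. The Newton polyhedron of $f^I$ is $\Gamma^I=\Gamma\cap\R^I$. We call $I$ \emph{null} if $\Gamma^I=\emptyset$, that is, if $f^I=0$. The empty set is null.
\end{defn}

\begin{defn}
Let $h=\sum c_\alpha x^\alpha$ be a non-zero germ on $\C^I$ and let $\nu\in\Z_{>0}^I$. Put
\[
\nu(h)=\min\{\nu\cdot\alpha: c_\alpha\ne0\},\qquad
\In_\nu h=\sum_{\nu\cdot\alpha=\nu(h)}c_\alpha x^\alpha .
\]
The germ $h$ is \emph{non-degenerate} if no $\In_\nu h$ has a critical point in $T^I$.
\end{defn}

\begin{rem}\label{arc-rem}
Let $x(t)$ be an arc in $\C^I$ with $x_i(t)=a_it^{\nu_i}+\cdots$, where $a\in T^I$ and $\nu\in\Z_{>0}^I$. Along it, $h$ and $x_i\partial_ih$ have order at least $\nu(h)$. Their coefficients of $t^{\nu(h)}$ are $(\In_\nu h)(a)$ and $a_i(\partial_i\In_\nu h)(a)$ respectively.
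\end{rem}

Mixed volumes in a lattice of rank $d$ are normalized by $\MV(P,\dots,P)=d!\operatorname{Vol}(P)$. In rank zero the empty mixed volume is $1$. The symbol $P[a]$ means that $P$ is repeated $a$ times.

\section{Dimension of the critical locus}\label{dim-section}

\begin{defn}
For a null set $I$ let
\[
J(I)=\{j\notin I:\ \Gamma\cap(\R^I+e_j)\ne\emptyset\},
\]
and let $d(\Gamma)$ be the maximum of $|I|-|J(I)|$ over all null sets $I$.
\end{defn}

Since $f$ has order at least two, $J(\emptyset)=\emptyset$. So $d(\Gamma)\ge0$.

\begin{thm}[Dimension of the critical locus]\label{dim-thm}\mbox{}
\begin{enumerate}
\item For every $f$ with Newton polyhedron $\Gamma$,
\[
\dim_0\Sigma f\ \ge\ \max_{I\subseteq[n]}\bigl(|I|-N_I(f)\bigr)\ \ge\ d(\Gamma).
\]
\item Let $f$ be non-degenerate. In a neighbourhood of the origin, $\Sigma f\cap T^I$ is empty if $I$ is not null. If $I$ is null, it is empty or a manifold of dimension $|I|-|J(I)|$.
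\item If $f$ is non-degenerate, both inequalities in (1) are equalities.
\end{enumerate}
\end{thm}

\begin{proof}
This is proved in Section \ref{dim-proof}.
\end{proof}

\begin{cor}[Oleksik's conjecture]
Let $f$ be non-degenerate and $d\ge0$. Then $\dim_0\Sigma f\le d$ if and only if $N_I(f)\ge|I|-d$ for all $I$. Non-degenerate germs with the same Newton diagram have critical loci of the same dimension. \qed
\end{cor}

\section{L\^e numbers}\label{le-section}

\begin{defn}[{\cite[Chapter 1]{massey}}]
Let $z_0,\dots,z_{n-1}$ be linear coordinates on $\C^n$. The \emph{polar variety} $P^k$ is the scheme-theoretic closure of
\[
V(\partial f/\partial z_k,\dots,\partial f/\partial z_{n-1})\setminus\Sigma f .
\]
In particular $P^n=\C^n$ and $P^0=\emptyset$. For $0\le k<n$ the \emph{L\^e cycle} is
\[
\Lambda^k=[P^{k+1}\cap V(\partial f/\partial z_k)]-[P^k].
\]
With $H_k=V(z_0,\dots,z_{k-1})$, put
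\[
\gamma^k(f)=(P^k\cdot H_k)_0,\qquad \lambda^k(f)=(\Lambda^k\cdot H_k)_0 .
\]
\end{defn}

We always take the $z_k$ generic. The numbers then exist and do not depend on the choice. They are the \emph{polar multiplicities} and the \emph{generic L\^e numbers} of $f$. Note that $\gamma^0=0$ and $\gamma^n=1$.

\begin{defn}\label{AB-defn}
Let $I$ be non-null and let $\nu\in\Z_{>0}^I$ be primitive. Let $\nu(\Gamma^I)$ be the minimum of $\nu$ on $\Gamma^I$, and let $\Gamma^I_\nu$ be the face where it is attained. Put
\[
\nu_{\min}=\min_{i\in I}\nu_i,\qquad \Delta_\nu=\conv\{e_i: i\in I,\ \nu_i=\nu_{\min}\}.
\]
Both polytopes are parallel to $\nu^\perp$. Using the lattice $\nu^\perp\cap\Z^I$, define
\[
W_{I,\nu}(t)=\sum_{a=0}^{|I|-1}\MV\bigl(\Delta_\nu[a],\,\Gamma^I_\nu[\,|I|-1-a\,]\bigr)(1+t)^a .
\]
Summing over all such pairs $(I,\nu)$, set
\begin{align*}
A_\Gamma(t)&=\sum_{I,\nu}(-1)^{n-|I|}\,\nu_{\min}\,W_{I,\nu}(t),\\
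B_\Gamma(t)&=\sum_{I,\nu}(-1)^{n-|I|}\,\nu(\Gamma^I)\,W_{I,\nu}(t).
\end{align*}
\end{defn}

The sums are finite, because $W_{I,\nu}\ne0$ only if $\nu$ is normal to a facet of $\Gamma^I+\conv\{e_i:i\in I\}$.

\begin{thm}[Formula for the generic L\^e numbers]\label{le-thm}
If $f$ is non-degenerate with Newton polyhedron $\Gamma$, then
\begin{align}
\sum_{k=0}^{n-1}\gamma^{k+1}(f)\,t^k&=A_\Gamma(t),\label{gamma-formula}\\
\sum_{k=0}^{n-1}\lambda^k(f)\,t^k&=B_\Gamma(t)-(1+t)A_\Gamma(t)+t^n.\label{lambda-formula}
\end{align}
\end{thm}

\begin{proof}
This is proved in Section \ref{le-proof}.
\end{proof}

\begin{cor}\label{lex-cor}
For any $f$ with Newton polyhedron $\Gamma$, the sequence $(\lambda^{n-1}(f),\dots,\lambda^0(f))$ is lexicographically at least the sequence given by the right hand side of \eqref{lambda-formula}.
\end{cor}

\begin{proof}
Non-degeneracy is a non-empty Zariski open condition on the coefficients on the diagram \cite{kush76}. So there is a polynomial $g$ such that $f+\epsilon g$ is non-degenerate with polyhedron $\Gamma$ for small $\epsilon\ne0$. The generic L\^e numbers are the Segre numbers of the Jacobian ideal, and in this order they are lexicographically upper semicontinuous in families \cite{gg}.
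\end{proof}

\begin{example}
Write $\sigma=1+t$. For $x_1x_2x_3$ (Example \ref{xyz}) only $I=[3]$ and $\nu=(1,1,1)$ contribute. Thus $A_\Gamma=\sigma^2$ and $B_\Gamma=3\sigma^2$, and \eqref{lambda-formula} equals $2+3t$.

For the Whitney umbrella $y^2-x^2z$ the non-zero terms are as follows.
\[
\begin{array}{c|cccccc}
I&y&xy&yz&xz&xyz&xyz\\ \hline
\nu&1&(1,1)&(1,1)&(1,1)&(1,1,1)&(2,3,2)\\
\nu(\Gamma^I)&2&2&2&3&2&6\\
W_{I,\nu}&1&\sigma&\sigma&\sigma&\sigma^2&\sigma
\end{array}
\]
So $A_\Gamma=1-\sigma+\sigma^2$ and $B_\Gamma=2-\sigma+2\sigma^2$. This gives $\lambda^0=2$ and $\lambda^1=1$.
\end{example}

\section{Topological type}\label{top-section}

Two reduced germs $f$ and $g$ have the same \emph{embedded topological type} if a germ of homeomorphism of $(\C^n,0)$ carries $V(f)$ onto $V(g)$.

\begin{thm}\label{top-thm}
For $n\ge4$ and $|s|<1$ let
\[
f_s=u(x^3+y^3)+v(x^3-y^3+sx^2y)+w_1^2+\dots+w_{n-4}^2 .
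\]
\begin{enumerate}
\item Each $f_s$ is reduced and non-degenerate, and $\Sigma f_s$ is the $(u,v)$-plane.
\item The Newton polyhedron, the polar multiplicities and the generic L\^e numbers of $f_s$ do not depend on $s$.
\item If $s\ne0$, then $f_s$ and $f_0$ have different embedded topological types.
\end{enumerate}
\end{thm}

\begin{proof}
This is proved in Section \ref{top-proof}.
\end{proof}

\begin{example}
For $n=4$ only the weights $(1,\dots,1)$ contribute. With $\sigma=1+t$, the sets $I$ of size $2$, $3$ and $4$ give
\[
A_\Gamma=4\sigma-(8\sigma+4\sigma^2)+(6\sigma+4\sigma^2+\sigma^3)=2\sigma+\sigma^3,
\]
and $B_\Gamma=4A_\Gamma$. Hence $(\lambda^0,\lambda^1,\lambda^2)=(9,12,4)$ for all $s$.
\end{example}

\section{Proof of the dimension formula}\label{dim-proof}

\subsection{Preparatory results}
If $I$ is null, then
\begin{equation}\label{expansion}
f=\sum_{j\notin I}x_jg_j+r,\qquad g_j=(\partial_jf)^I,\qquad r\in(x_j:j\notin I)^2 .
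\end{equation}
Also $(\partial_if)^I=0$ for $i\in I$.

\begin{lemma}\label{J-lemma}
Let $I$ be null and $j\notin I$. Then $g_j\ne0$ if and only if $j\in J(I)$. Consequently $N_I(f)=|J(I)|$ and $\Sigma f\cap\C^I=V(g_j:j\in J(I))$.
\end{lemma}

\begin{proof}
We have $g_j\ne0$ exactly when $\supp f$ meets $\R^I+e_j$, and then $j\in J(I)$.

Conversely, let $p\in\Gamma\cap(\R^I+e_j)$. Write $p=\sum\theta_\alpha\alpha+\beta$ with $\alpha\in\supp f$, $\theta_\alpha>0$, $\sum\theta_\alpha=1$ and $\beta\in\R^n_{\ge0}$. All coordinates are non-negative, so every $\alpha$ that occurs lies in $\R^{I\cup\{j\}}$. Since $I$ is null, each has $\alpha_j\ge1$. As $p_j=1$, each has $\alpha_j=1$.
\end{proof}

\begin{lemma}\label{restriction-lemma}
If $f$ is non-degenerate and $I$ is not null, then $f^I$ is non-degenerate.
\end{lemma}

\begin{proof}
Extend $\nu\in\Z^I_{>0}$ to $\nu'$ by giving each variable outside $I$ the weight $\nu(f^I)+1$. Then $\In_{\nu'}f=\In_\nu f^I$. A critical point of this form in $T^I$, completed by coordinates equal to $1$, would be a critical point in $(\C^*)^n$.
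\end{proof}

\begin{lemma}\label{lifting-lemma}
Let $f$ be non-degenerate, let $I\ne\emptyset$ be null, and let $K\subseteq J(I)$ and $\nu\in\Z_{>0}^I$. At each common zero $a\in T^I$ of the forms $\In_\nu g_j$, $j\in K$, their differentials are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_{j\in K}c_j\,d(\In_\nu g_j)(a)=0$ is a non-trivial relation. After shrinking $K$ we may assume that every $c_j$ is non-zero. Choose an integer $M>2\max_{j\in K}\nu(g_j)$, and extend $\nu$ by
\[
\nu'_j=M-\nu(g_j)\quad(j\in K),\qquad \nu'_j=M+1\quad(j\notin I\cup K).
\]
Every variable outside $I$ now has weight greater than $M/2$. So all monomials of $r$ in \eqref{expansion} have weight greater than $M$, and so do those of $x_jg_j$ for $j\notin I\cup K$. Therefore
\[
\In_{\nu'}f=\sum_{j\in K}x_j\In_\nu g_j .
\]
Let $b\in(\C^*)^n$ have coordinates $a_i$ for $i\in I$, $c_j$ for $j\in K$, and $1$ elsewhere. At $b$ the derivatives of $\In_{\nu'}f$ in the directions of $K$ vanish because $a$ is a common zero. Those in the directions of $I$ vanish by the relation. The others vanish identically. This contradicts non-degeneracy.
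\end{proof}

\subsection{Proof of Theorem \ref{dim-thm}}
The set $\Sigma f\cap\C^I$ contains the origin and is cut out of $\C^I$ by $N_I(f)$ equations. This gives the first inequality in (1). The second follows from Lemma \ref{J-lemma}.

For (2), first let $I$ be non-null. If the origin were in the closure of $\Sigma f\cap T^I$, the curve selection lemma would give a holomorphic arc $x(t)$ through the origin which lies in this set for $t\ne0$. All $x_i\partial_if^I$ vanish along it. By Remark \ref{arc-rem}, some $\In_\nu f^I$ has a critical point in $T^I$. This contradicts Lemma \ref{restriction-lemma}.

Now let $I$ be null. If $J(I)=\emptyset$, then $T^I\subseteq\Sigma f$ and there is nothing to prove. Otherwise $I\neq\emptyset$. By Lemma \ref{J-lemma} it suffices to show that the $dg_j$, $j\in J(I)$, are independent at all common zeros of the $g_j$ in $T^I$ near the origin.

Suppose that they are not. Consider the pairs $(x,[c])\in T^I\times\PP^{|J(I)|-1}$ with
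\[
g_j(x)=0\quad(j\in J(I)),\qquad \sum_jc_j\,x_i\partial_ig_j(x)=0\quad(i\in I).
\]
Projective space is compact, so these pairs accumulate at a point over $x=0$. Curve selection gives holomorphic arcs $x(t)$ and $c(t)\not\equiv0$ which satisfy the equations, with $x_i(t)=a_it^{\nu_i}+\cdots$ for some $a\in T^I$ and $\nu\in\Z_{>0}^I$.

Let $M=\min_j(\ord_tc_j+\nu(g_j))$, and let $K$ be the set of indices attaining this minimum. For $j\in K$ let $c_j^0\ne0$ be the leading coefficient of $c_j(t)$. By Remark \ref{arc-rem}, the first equations give $(\In_\nu g_j)(a)=0$ for all $j$. The coefficient of $t^M$ in the second equations gives
\[
\sum_{j\in K}c_j^0\,(\partial_i\In_\nu g_j)(a)=0\qquad(i\in I).
\]
This contradicts Lemma \ref{lifting-lemma} and proves (2).

The tori $T^I$ cover $\C^n$, so (2) gives $\dim_0\Sigma f\le d(\Gamma)$. Together with (1) this proves (3). \qed

\section{Proof of the formula for the L\^e numbers}\label{le-proof}

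\subsection{Reduction to Euler characteristics}
For a constructible germ $Y$ and a function $g$ vanishing at the origin, put
\[
\chi_g(Y)=\chi\bigl(Y\cap B_\epsilon\cap g^{-1}(\delta)\bigr),\qquad 0<|\delta|\ll\epsilon\ll1 .
\]
This is the value at the origin of the nearby cycle function of the indicator function of $Y$. It is additive in $Y$. Nearby cycles commute with proper direct images. So $\chi_g(Y)$ can be computed on a proper modification which is an isomorphism over $Y$, by integrating the local values over the fibre of the origin with respect to Euler characteristic \cite[Chapter 4]{dimca}.

We use the following results. Let $h$ be a germ on $\C^m$, $m\ge2$, with a critical point at the origin. Take generic linear coordinates, with first coordinate $l$. Let $P^1$ be the polar curve, let $h'=h|_{V(l)}$, and let $F_h$ and $F_{h'}$ be the Milnor fibres.
\begin{enumerate}
\item[(a)] $\chi(F_h)-\chi(F_{h'})=(-1)^{m-1}(P^1\cdot V(h))_0$; see \cite{le73} and \cite[Chapter 3]{massey}.
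\item[(b)] $(P^1\cdot V(h))_0=\gamma^1(h)+\lambda^0(h)$; see \cite[Chapter 1]{massey}.
\item[(c)] The complex link $B_\epsilon\cap V(h)\cap l^{-1}(\delta)$ has the homotopy type of a bouquet of $\gamma^1(h)$ spheres of dimension $m-2$; see \cite{le79,massey-notes}.
\item[(d)] $\lambda^0(h')=\gamma^1(h)+\lambda^1(h)$. For $k\ge1$, $\gamma^k(h')=\gamma^{k+1}(h)$ and $\lambda^k(h')=\lambda^{k+1}(h)$; see \cite[Chapter 1]{massey}.
\end{enumerate}

Fix generic coordinates $z_0,\dots,z_{n-1}$ which also satisfy Lemma \ref{generic-lemma}. For $0\le k\le n-1$ put
\[
Y_k=H_k\setminus V(fz_k).
\]

\begin{prop}\label{euler-prop}
For $0\le k\le n-1$,
\begin{align*}
\chi_{z_k}(Y_k)&=(-1)^{n-1-k}\,\gamma^{k+1}(f),\\
\chi_f(Y_k)&=(-1)^{n-1-k}\bigl(\gamma^k(f)+\lambda^k(f)+\gamma^{k+1}(f)\bigr).
\end{align*}
\end{prop}

\begin{proof}
First let $k\le n-2$, and take $h=f|_{H_k}$, $l=z_k$ and $m=n-k$. Repeated use of (d) gives
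\[
\gamma^1(h)=\gamma^{k+1}(f),\qquad \lambda^0(h)=\gamma^k(f)+\lambda^k(f).
\]
The nearby fibre of $l$ in $Y_k$ is a ball with the complex link removed. So the first identity follows from (c). The nearby fibre of $f$ in $Y_k$ is $F_h\setminus F_{h'}$. So the second follows from (a) and (b).

For $k=n-1$ the space $H_k$ is a generic line, and the left hand sides are $1$ and $\ord f$. On the right, $\gamma^n=1$. The sum $\gamma^{n-1}+\lambda^{n-1}$ is the order of $\partial f/\partial z_{n-1}$ on this line, which is $\ord f-1$.
\end{proof}

\subsection{The contribution of one torus}
From now on $f$ is non-degenerate. Let $I$ be non-null and let $\nu\in\Z_{>0}^I$ be primitive. Let $O_\nu$ be the quotient of $T^I$ by the one-parameter subgroup $\nu$. Its character lattice is $\nu^\perp\cap\Z^I$. Initial forms with respect to $\nu$ have well-defined zero sets in $O_\nu$. Put
\[
E_{I,\nu}=\bigl\{\In_\nu z_0^I=\dots=\In_\nu z_{k-1}^I=0,\ \ \In_\nu z_k^I\ne0,\ \ \In_\nu f^I\ne0\bigr\}\subseteq O_\nu .
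\]

\begin{lemma}\label{acampo-lemma}
For $g=f$ and for $g=z_k$,
\[
\chi_g(Y_k\cap T^I)=\sum_\nu\nu(g^I)\,\chi(E_{I,\nu}),
\]
where $\nu$ runs over the primitive vectors of $\Z^I_{>0}$. Moreover, $(-1)^{|I|-1-k}\chi(E_{I,\nu})$ is the coefficient of $t^k$ in $W_{I,\nu}(t)$.
\end{lemma}

\begin{proof}
We begin with the second assertion and recall Khovanskii's theorem \cite{khovanskii}. Let $h_1,\dots,h_r$ be Laurent polynomials on a torus of dimension $d$, with Newton polytopes $Q_1,\dots,Q_r$. Assume that for every weight, including zero, their initial forms have independent differentials at all common zeros. Then $\chi(V(h_1,\dots,h_r))$ is the part of degree $d$ of $\prod Q_i/(1+Q_i)$, with monomials read as mixed volumes.

After division by monomials, $\In_\nu f^I$ and the $\In_\nu z_j^I$ are Laurent polynomials on $O_\nu$. Their Newton polytopes are translates of $\Gamma^I_\nu$ and $\Delta_\nu$. Their initial forms for a further weight $\eta$ are the initial forms of $f^I$ and $z_j^I$ for the positive weight $M\nu+\eta$, $M\gg0$. By Lemma \ref{generic-lemma}, the theorem therefore applies to every subcollection.

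By inclusion and exclusion, $\chi(E_{I,\nu})$ is the part of degree $|I|-1$ of
\[
\frac{\Delta_\nu^k}{(1+\Delta_\nu)^{k+1}\,(1+\Gamma^I_\nu)} .
\]
Since $X^k(1+X)^{-k-1}=\sum_a(-1)^{a-k}\binom akX^a$, this part is
\[
(-1)^{|I|-1-k}\sum_a\binom ak\MV\bigl(\Delta_\nu[a],\,\Gamma^I_\nu[\,|I|-1-a\,]\bigr).
\]
This proves the second assertion.

For the first assertion, choose a regular fan subdividing $\R_{\ge0}^I$ such that $\nu\mapsto\nu(\Gamma^I)$ and $\nu\mapsto\nu_{\min}$ are linear on each cone. Its rays include every $\nu$ with $W_{I,\nu}\ne0$. The associated toric morphism $\pi\colon X\to\C^I$ is proper and is an isomorphism over $T^I$. The fibre $\pi^{-1}(0)$ is the union of the orbits of those cones whose relative interiors lie in $\R_{>0}^I$.

Let $h$ be $f^I$ or one of the $z_j^I$. In a toric chart, $h\circ\pi$ is a monomial times a function $\tilde h$. The monomial vanishes to order $\nu(h)$ along the divisor of a strictly positive ray $\nu$. On the orbit of a cone over the origin, $\tilde h$ agrees up to a monomial with $\In_\eta h$, for any integral $\eta$ in the relative interior of the cone. By Lemma \ref{generic-lemma}, those $\tilde h$ which vanish at a point of this orbit have independent differentials along the orbit. So near $\pi^{-1}(0)$ the toric divisors and the divisors $\tilde h=0$ cross normally.

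It follows that $\tilde H=\{\tilde z_0=\dots=\tilde z_{k-1}=0\}$ is smooth there. The preimage of $Y_k\cap T^I$ is $\tilde H\setminus D$, where $D$ is the normal crossing divisor cut on $\tilde H$ by the toric divisors, $\tilde f=0$ and $\tilde z_k=0$.

Let $q\in\tilde H\cap\pi^{-1}(0)$, and let $y_1,\dots,y_r$ be local equations of the branches of $D$ at $q$. The function $g\circ\pi$ vanishes at $q$ and has no zeros off $D$. After absorbing a unit it equals $y_1^{m_1}\cdots y_r^{m_r}$, with $m_i\ge0$ not all zero. Its local nearby fibre in $\tilde H\setminus D$ is homotopy equivalent to a disjoint union of $\gcd(m_1,\dots,m_r)$ real tori of dimension $r-1$. The Euler characteristic is thus $m_1$ if $r=1$, and $0$ otherwise.

A point of $\pi^{-1}(0)$ with $r=1$ lies on exactly one toric divisor, whose ray $\nu$ is then strictly positive. These points form the sets $E_{I,\nu}$, and on $E_{I,\nu}$ we have $m_1=\nu(g^I)$. Integration over $\pi^{-1}(0)$ gives the formula.
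\end{proof}

\subsection{Proof of Theorem \ref{le-thm}}
If $I$ is null, then $T^I\subseteq V(f)$ does not meet $Y_k$. So $Y_k$ is the disjoint union of the sets $Y_k\cap T^I$ with $I$ non-null. We have $\nu(z_k^I)=\nu_{\min}$ and $\nu(f^I)=\nu(\Gamma^I)$. Summing Lemma \ref{acampo-lemma} over $I$ shows that
\[
(-1)^{n-1-k}\chi_{z_k}(Y_k)\quad\text{and}\quad(-1)^{n-1-k}\chi_f(Y_k)
\]
are the coefficients of $t^k$ in $A_\Gamma$ and $B_\Gamma$. Both polynomials have degree less than $n$. Proposition \ref{euler-prop} now gives \eqref{gamma-formula} and
\[
B_\Gamma(t)=\sum_{k=0}^{n-1}(\gamma^k+\lambda^k+\gamma^{k+1})\,t^k .
\]
Since $\gamma^0=0$ and $\gamma^n=1$, we have $\sum_{k<n}\gamma^kt^k=tA_\Gamma(t)-t^n$. This yields \eqref{lambda-formula}. \qed

\section{Proof of the theorem on topological type}\label{top-proof}

Put $G=x^3+y^3$ and $G_s=x^3-y^3+sx^2y$, with $|s|<1$.

\subsection{Non-degeneracy}
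Neither cubic vanishes at $[1:0]$, so we may set $y=1$ when studying their roots. At a root of $G$ we have $|x|=1$ and $G_s=sx^2-2\ne0$. Hence $G$ and $G_s$ are coprime. Both have simple roots, since the discriminant of $G_s$ is $4s^3-27$.

The equations $\partial f_s/\partial u=\partial f_s/\partial v=0$ force $x=y=0$. So $\Sigma f_s$ is the $(u,v)$-plane. It has codimension at least two, so $f_s$ is reduced at every point.

The exponent of $vx^2y$ lies between those of $vx^3$ and $vy^3$. Hence the Newton polyhedron does not depend on $s$. An initial form containing some $w_i^2$ has no critical point in the torus. The other initial forms correspond to the faces of the rectangle spanned by the exponents of $ux^3$, $uy^3$, $vx^3$ and $vy^3$. Apart from monomials they are
\[
uG+vG_s,\qquad uG,\qquad vG_s,\qquad (u+v)x^3,\qquad (u-v)y^3 .
\]
The first has no critical point in the torus by coprimality. The next two have none because the roots are simple. For the last two, the derivative in $u$ does not vanish. This proves (1), and (2) follows from Theorem \ref{le-thm}.

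\subsection{Milnor fibres along the critical plane}
Let $\tilde\chi_p$ be the reduced Euler characteristic of the Milnor fibre of $f_s$ at a point $p\in V(f_s)$.

\begin{lemma}\label{cube-lemma}
We have $|\tilde\chi_p|=2$ if and only if $p$ is a non-zero point $(u_0,v_0)$ of the critical plane for which $u_0G+v_0G_s$ is the cube of a linear form.
\end{lemma}

\begin{proof}
At smooth points $\tilde\chi_p=0$. Adding the square of a new variable suspends the Milnor fibre \cite{sakamoto}, so we may assume $n=4$.

Blow up the plane $x=y=0$. The divisor of $f_s$ becomes $3E+S$, where $E$ is exceptional and $S$ is defined by $uG+vG_s=0$ with $[x:y]\in\PP^1$. By coprimality, the derivative of this equation in $u$ or in $v$ is non-zero at each point. So $S$ is smooth and transversal to $E$.

The fibre over $p=(u_0,v_0)$ is $\PP^1$. The local computation in the proof of Lemma \ref{acampo-lemma} gives
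\[
\tilde\chi_p=3\,\chi\bigl(\PP^1\setminus V(u_0G+v_0G_s)\bigr)-1 .
\]
At the origin this is $-1$. At other points it is $-4$, $-1$ or $2$, according as the cubic has three, two or one distinct roots.
\end{proof}

\subsection{Proof of Theorem \ref{top-thm}(3)}
Let $s\ne0$. The map $G/G_s\colon\PP^1\to\PP^1$ has degree three, so it has four critical points counted with multiplicity. For $y=1$,
\[
G'G_s-GG_s'=x(sx^3-6x-2s).
\]
The cubic factor is non-zero at $x=0$ and has discriminant $108s(8-s^3)\ne0$. So the four critical points are distinct, and no non-zero member of the pencil is a cube. By Lemma \ref{cube-lemma}, $|\tilde\chi_q|\ne2$ at every point $q$ of $V(f_s)$.

On the other hand,
\[
f_0=(u+v)x^3+(u-v)y^3+w_1^2+\dots+w_{n-4}^2 .
\]
At the points $p$ of the critical plane with $u=v\ne0$ we have $|\tilde\chi_p|=2$. Such points come arbitrarily close to the origin.

The germ of $f_0$ at $p$ is irreducible. For $n=4$ it is a unit times the Weierstrass polynomial $x^3+\tau y^3$, where $\tau=(u-v)/(u+v)$ is a local coordinate, and $\tau y^3$ is not a cube. For $n>4$ it has the form $w_{n-4}^2+h$, where $h$ is a reduced non-unit and hence not a square.

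Suppose that a germ of homeomorphism of $(\C^n,0)$ carries $V(f_0)$ onto $V(f_s)$. Choose $p$ as above in its domain, and let $q$ be its image. By the local conic structure, the complements of the two hypersurfaces in small balls about $p$ and $q$ are homotopy equivalent. The first homology of such a complement is free on the meridians of the irreducible components. So the germ of $f_s$ at $q$ is irreducible too.

For a reduced irreducible germ, the Milnor fibration over the circle induces an isomorphism on first homology. Its fibre is then homotopy equivalent to the universal abelian cover of the complement. Thus the Milnor fibres at $p$ and $q$ are homotopy equivalent, and $|\tilde\chi_q|=2$. This is a contradiction. \qed

\appendix
\section{Transversality of generic linear forms}\label{appendix}

\begin{lemma}\label{generic-lemma}
Let $f$ be non-degenerate. For linear forms $z_j=\sum_ic_{ji}x_i$, $0\le j\le n-1$, in a non-empty Zariski open set, all $c_{ji}$ are non-zero and the following holds. For every non-null $I$ and every $\nu\in\Z_{>0}^I$, each subcollection of
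\[
\In_\nu f^I,\ \In_\nu z_0^I,\ \dots,\ \In_\nu z_{n-1}^I
\]
has linearly independent differentials at each of its common zeros in $T^I$.
\end{lemma}

\begin{proof}
If all $c_{ji}\ne0$, then $\In_\nu z_j^I=\sum_{i\in S}c_{ji}x_i$ with $S=\{i\in I:\nu_i=\nu_{\min}\}$. There are finitely many possibilities for $I$, for $S$, for the face $\Gamma_\nu^I$ and for the subcollection. So it suffices to treat one of them.

Let $Z=T^I\cap V(\In_\nu f^I)$ if $\In_\nu f^I$ belongs to the subcollection, and let $Z=T^I$ otherwise. By Lemma \ref{restriction-lemma}, $d\In_\nu f^I$ vanishes nowhere on $T^I$, so $Z$ is smooth. Let $K$ index the linear forms in the subcollection, and consider
\[
Z\times\C^{n^2}\to\C^K,\qquad (x,c)\mapsto\Bigl(\sum_{i\in S}c_{ji}x_i\Bigr)_{j\in K}.
\]
This map is a submersion, because $x_i\ne0$ for $i\in S$. So its zero set is smooth. Apply generic smoothness to the projection of this zero set to $\C^{n^2}$. For $c$ in a non-empty Zariski open set, $0$ is then a regular value of the map restricted to $Z\times\{c\}$. This is the required independence.
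\end{proof}

\end{document}
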